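\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cyl}{\operatorname{Cyl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Dual actions, line bundles\\and\\the Borsuk-Ulam conjecture}
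\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the noncommutative Borsuk-Ulam conjecture (type 1) of Baum, D\c{a}browski and Hajac, both for compact groups and for finite quantum groups. The $p$-adic integers act freely on a contractible compact metric space, and every finite quantum group without nontrivial classical points acts freely on a contractible separable \sC algebra. Moreover, we determine exactly which finite quantum groups, compact abelian groups and profinite groups of finite virtual cohomological dimension satisfy the conjecture. In these classes, the powers of a first Chern class are the only obstruction to a free action on a contractible algebra.

\bigskip

\noindent {\em AMS Subj. Class.:} 46L85, 46L67, 55M20, 57S10.

\noindent {\em Keywords:} Free actions; Quantum groups; Joins; Line bundles; $p$-adic integers.
\end{abstract}

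\section{Introduction.}
\label{intro}

Let $(H,\Delta)$ be a compact quantum group, and $\delta : \mA \to \mA \otimes H$ an action on a unital \sC algebra. For each unitary representation $U \in \bM_d(H)$, we consider the rows $\psi \in \bM_{1,d}(\mA)$ such that $\delta(\psi) = (\psi \otimes 1)(1 \otimes U)$. They form a bimodule over the fixed-point algebra, called the {\em spectral bimodule} of $U$. The action is {\em free} if $(\mA \otimes 1)\delta(\mA)$ has dense span in $\mA \otimes H$. This amounts to asking that every spectral bimodule contain a finite set of generators $\{ \psi_l \}$ with
\begin{equation}
\label{frame}
\sum_l \psi_l^* \psi_l = 1 \in \bM_d(\mA)
\end{equation}
(see \cite{BDCH}). The spectral bimodules then define an action of the dual of $H$ on the fixed-point algebra. For a compact group $G$ acting freely on a compact space $X$, they are the modules of sections of the associated vector bundles over $X/G$.

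The Borsuk-Ulam theorem states that there is no $\bZ/2$-equivariant map from the join $S^n * \bZ/2 = S^{n+1}$ to $S^n$. In the setting of quantum groups, the role of the join is played by the \sC algebra
\[
\mA \circledast_\delta H :=
\{ f \in C([0,1], \mA \otimes H) \ : \ f(0) \in 1 \otimes H , \ f(1) \in \delta(\mA) \} \ ,
\]
endowed with the action $\id \otimes \Delta$. We will be concerned with the following two notions.

\begin{defn}[Borsuk-Ulam property]
\label{def_bu}
$H$ has the Borsuk-Ulam property if, for every free action $\delta$ on a nonzero unital \sC algebra $\mA$, there is no unital equivariant morphism $\mA \to \mA \circledast_\delta H$.
\end{defn}

\begin{defn}[Contractibility]
\label{def_con}
A nonzero unital \sC algebra $\mA$ is contractible if a pointwise norm continuous path of unital endomorphisms joins the identity to an endomorphism with range $\bC 1$.
\end{defn}

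Baum, D\c{a}browski and Hajac conjectured that every nontrivial compact quantum group has the Borsuk-Ulam property (\cite{BDH}, conjecture of type 1). For commutative algebras the assertion is that there is no equivariant map $X * G \to X$ when $G \neq 1$ acts freely on a compact space $X$. This case alone would imply a weak form of the Hilbert-Smith conjecture (\cite{CDT}). The conjecture also predicts that no free action of a nontrivial $H$ exists on a contractible algebra.

Building on results of Volovikov and Passer (\cite{Vol,Pas}), D\c{a}browski, Hajac and Neshveyev proved the conjecture when $H$ has a nontrivial character of finite order (\cite{DHN}). Chirvasitu and Passer gave a reduction of the case of compact groups, and disproved the companion conjecture of type 2, which concerns morphisms with domain $H$ (\cite{CP18}). They later showed that for certain finite dimensional $H$ the conjecture of type 1 cannot be proved by means of a well-behaved invariant, and that all the iterated joins of $H$ may be cleft (\cite{CP19}). As far as we know, the conjecture of type 1 has remained open both for compact groups and for finite quantum groups.

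Our setting has a parallel in the work of Vasselli on group duality (\cite{Vas}). In the theory of Doplicher and Roberts (\cite{DR}), a group dual is implemented by Hilbert spaces of isometries. Vasselli replaces them by finitely generated bimodules which need not be free, and constructs the crossed product fibre by fibre over a base space. The single isometry of the special conjugate property becomes a finite family normalized as in (\ref{frame}), and the obstruction to reducing the family to one element is the first Chern class of a line bundle. Similar families appear over the iterated joins of $H$, where the question becomes whether the number of generators stays {\em bounded}. A character of $H$ may produce a line bundle whose first Chern class is not nilpotent, and then it does not. For the quantum groups considered here we show that there is no other obstruction. What we share with \cite{Vas} is this point of view; the proofs do not depend on the theorems of that paper.

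We now describe the content of the sections.

\

In Section \ref{key} we fix the terminology and establish the obstruction: $H$ has the Borsuk-Ulam property unless its group of characters is torsion-free and totally disconnected (Prop.\ref{chern}).

\

In Section \ref{prof} we consider compact groups. We first give an elementary counterexample to the conjecture, with the group $\bZ_p$ of $p$-adic integers acting on a product of spheres (Ex.\ref{spheres}). We then prove that every profinite group of finite cohomological dimension acts freely on a contractible compact space (Thm.\ref{thm_prof}).

\

In Section \ref{fin} we assume that $H$ is finite dimensional and has no character other than the counit, as for the group algebra of $A_5$. We define a contractible algebra of uniformly continuous fields on an infinite join (Lemma \ref{contr}), and show that the action on it is free (Thm.\ref{thm_fin}). The generators are built from Gaussian matrices.

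\

Section \ref{main} collects these results in Thm.\ref{thm_main}, which characterizes the Borsuk-Ulam property for all finite quantum groups, all compact abelian groups, and all profinite groups of finite virtual cohomological dimension.

\section{Keywords.}
\label{key}

\subsection{Some definitions and references.}

Morphisms of \sC algebras are unital *-homomorphisms, and $\otimes$ is the minimal tensor product. Compact spaces are nonempty and Hausdorff, and groups act on the right.

We only consider compact quantum groups whose counit $\eps$ is a character of $H$. This is the case for $H = C(G)$, for the full group \sC algebra of a discrete group, and for {\em finite quantum groups}, i.e. when $\dim H < \infty$. The characters of $H$ form a compact group $\Ch(H)$, with product $kl := (k \otimes l)\Delta$ and unit $\eps$. An {\em action} is an injective morphism $\delta$ such that $(\delta \otimes \id)\delta = (\id \otimes \Delta)\delta$ and $\delta(\mA)(1 \otimes H)$ has dense span. It satisfies $(\id \otimes \eps)\delta = \id$. If $\dim H < \infty$, this last identity implies the density condition. A matrix $\Psi \in \bM_{r,d}(\mA)$ whose rows lie in the spectral bimodule of $U$ is called a {\em $U$-multiplet}.

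For a profinite group $G$ and a discrete $G$-module $M$, the group $H^j(G,M)$ is the direct limit of the groups $H^j(G/N,M^N)$, with $N$ open and normal. Finiteness of the {\em cohomological dimension} of $G$ is equivalent to the existence of an integer $l$ such that $H^j(G,M) = 0$ for all $j > l$ and all discrete modules $M$ (\cite[I.2.2, I.3.2]{Ser}). The group $\bZ_p$ has cohomological dimension one. By a theorem of Serre, a torsion-free profinite group has the same cohomological dimension as its open subgroups (\cite{Ser65}).

For equivariant obstruction theory we refer to \cite[II.3]{tD87}. Given maps $f : W \to X$, $g : W \to Y$, we write $\Cyl(f,g)$ for their double mapping cylinder. Its homotopy type does not change when $g$ is composed with a homotopy equivalence, and it is that of the pushout if $g$ is a cofibration (\cite[Chp.4,5]{tD08}). For It\^o calculus we refer to \cite[Chp.IV]{RY}.

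\subsection{Generators, and the first Chern class.}

\begin{lem}
\label{free}
Suppose that the coefficients of $U$ span $H$, and that $\mA$ contains a $U$-multiplet $\Psi$ with $\Psi^*\Psi$ invertible. Then the action is free.
\end{lem}

\begin{proof}
We have $1 \otimes U = ((\Psi^*\Psi)^{-1}\Psi^* \otimes 1) \, \delta(\Psi)$. Thus the span of $(\mA \otimes 1)\delta(\mA)$ contains $1 \otimes H$, and it is stable under left multiplication by $\mA \otimes 1$.
\end{proof}

\begin{lem}
\label{null}
Let $\phi_t$, $t \in [0,1]$, be a continuous path of endomorphisms of $\mA$, with $\phi_0(\mA) = \bC 1$ and $\phi_1$ equivariant. Then there is an equivariant morphism $\mA \to \mA \circledast_\delta H$. In particular, if $H$ acts freely on a contractible algebra then it does not have the Borsuk-Ulam property.
\end{lem}

\begin{proof}
The morphisms $\varphi_t := (\phi_t \otimes \id)\delta$ satisfy $(\id \otimes \Delta)\varphi_t = (\varphi_t \otimes \id)\delta$. Moreover $\varphi_0(\mA) \subseteq 1 \otimes H$ and $\varphi_1 = \delta \circ \phi_1$.
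\end{proof}

The case of torsion in the next proposition is the theorem of \cite{DHN}. We include a proof that covers both cases.

\begin{prop}
\label{chern}
If $\Ch(H)$ has a nontrivial element of finite order, or is not totally disconnected, then $H$ has the Borsuk-Ulam property.
\end{prop}

\begin{proof}
There is a nontrivial closed abelian subgroup $K \subseteq \Ch(H)$ which is either cyclic of prime order or connected. In the second case we take the closure of a nontrivial one-parameter subgroup (\cite[Chp.9]{HM}). We fix a nontrivial character $\chi : K \to \bT$.

Suppose that $\delta$ is free and that $(\varphi_t)$ is an equivariant morphism $\mA \to \mA \circledast_\delta H$. Since $\varphi_0$ takes values in $1 \otimes H$, the compact space $X$ of characters of $\mA$ is nonempty. $K$ acts on it by $xk := (x \otimes k)\delta$. If $xk = x$, then $x \otimes k$ and $x \otimes \eps$ agree on $\mA \otimes 1$ and on $\delta(\mA)$, so that $k = \eps$. Thus $K$ acts freely. The formula
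\[
(x,t,k) \mapsto (xk^{-1} \otimes k) \circ \varphi_t
\]
depends only on $k$ for $t=0$, and only on $x$ for $t=1$. It defines an equivariant map $X * K \to X$. By iteration we obtain equivariant maps $K^{*m} \to X$ from the $m$-fold joins of $K$, for all $m$.

For $x \in X$, we extend the function $xk \mapsto \chi(k)$ continuously to $X$ and average it against $\overline\chi$. This gives a $\chi$-equivariant function which is nonzero at $x$. By compactness, there is a $\chi$-equivariant map $X \to \bC^n \setminus \{0\}$ for some $n$. We take $m := 2n+2$, and obtain a $\chi$-equivariant map
\[
F : K^{*m} \to \bC^n \setminus \{0\} \ .
\]
If $K$ is connected, there are arbitrarily small closed subgroups $N \subseteq \ker \chi$ such that $K/N$ is a torus. For small $N$, the average of $F$ over the coordinatewise action of $N^m$ has no zeroes, and descends to $(K/N)^{*m}$. Hence we may assume that $K$ is cyclic of prime order or a torus.

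Let $\mL \to K^{*m}/K$ be the line bundle associated with $\chi$. Then $F$ is a nowhere vanishing section of $\mL^{\oplus n}$, so that $c_1(\mL)^n = 0$. But $K^{*m}$ is $2n$-connected, so $H^{2n}(BK,\bZ)$ injects into $H^{2n}(K^{*m}/K,\bZ)$. This is a contradiction, because $c_1(\chi) \in H^2(BK,\bZ)$ is not nilpotent.
\end{proof}

\section{Actions of Profinite Groups.}
\label{prof}

\subsection{Maps defined on a join.}

For $\bZ_p$ the classes $c_1(\chi)$ have square zero, so the previous argument breaks down. The conclusion fails as well.

\begin{ex}
\label{spheres}
Let $n_k := p^{2^k}$, $k \geq 0$, and let $X_k$ be the sphere $S^3 \subset \bC^2$, on which $g \in \bZ_p$ acts as multiplication by $\exp(2\pi i g/n_k)$. The action on the compact metrizable space $X := \prod_k X_k$ is free. After normalization, $(z,w) \mapsto (z^{n_k},w^{n_k})$ is an equivariant map $X_{k+1} \to X_k$ of degree $n_k^2 = n_{k+1}$. A small ball in $X_{k+1}$ has exactly $n_{k+1}$ translates, and they are disjoint. We modify the map inside the ball so as to lower the degree by one, and extend the modification equivariantly. The result is an equivariant map $f_k : X_{k+1} \to X_k$ of degree zero, hence null-homotopic. Therefore
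\[
X \to X \ \ , \ \ (x_k)_k \mapsto (f_k(x_{k+1}))_k
\]
is equivariant and null-homotopic. By Lemma \ref{null}, $C(\bZ_p)$ does not have the Borsuk-Ulam property, and there is an equivariant map $X * \bZ_p \to X$.
\end{ex}

The use of equivariant maps of degree zero to avoid fixed points goes back to Conner and Floyd (\cite{CF}). Inverse limits of null-homotopic maps are cell-like, and a free $p$-adic action on a cell-like compactum is attributed to Bestvina and Edwards. Such a limit need not be contractible. To obtain a contractible space, we start with a stronger property than the one in the example.

\begin{lem}
\label{join}
Let $G$ be a profinite group of finite cohomological dimension. Then there is a compact free $G$-space $X$ with an equivariant map $X * X \to X$. If $G$ is metrizable, so is $X$.
\end{lem}

\begin{proof}
Choose $l \geq 1$ such that $H^j(G,M) = 0$ for $j > l$ and all discrete modules $M$. For an open normal subgroup $N$, we put $X_N := (G/N)^{*(l+2)}$. It is a finite, free, $l$-connected $G/N$-complex of dimension $l+1$. We denote by $E_N$ the standard simplicial model of the universal free $G/N$-space, and by $E_N^{(j)}$ its $j$-skeleton.

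We claim that for every $j \geq l+1$ there are an open normal subgroup $N' \subseteq N$ and a $G$-map $E_{N'}^{(j)} \to X_N$. For $j = l+1$ this holds with $N' = N$, by connectivity. Suppose that such a map is given for some $j$. Since $X_N$ is simply connected, $M := \pi_j(X_N)$ is a $G/N$-module, and the map has an obstruction class in $H^{j+1}(G/N',M)$. As $H^{j+1}(G,M) = 0$, the class has zero image in $H^{j+1}(G/N'',M)$ for some $N'' \subseteq N'$. By naturality, this image is the obstruction class of the composition $E_{N''}^{(j)} \to E_{N'}^{(j)} \to X_N$. After a modification on the $j$-cells, the composition therefore extends equivariantly to $E_{N''}^{(j+1)}$. This proves the claim.

We apply it with $j = 2l+3$. The join $X_{N'} * X_{N'}$ is a free $G/N'$-complex of dimension $j$, so it maps equivariantly to $E_{N'}^{(j)}$, and hence to $X_N$. Now let $X := \prod_N X_N$. The action on $X$ is free, and the maps $X * X \to X_{N'} * X_{N'} \to X_N$ are the coordinates of the required map. If $G$ is metrizable, the product is countable.
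\end{proof}

\subsection{The contractible space.}

Let $F : X * X \to X$ be equivariant, and let $\rho , \rho'$ be its restrictions to the two copies of $X$. For any two maps $a,b : X \to X$, the segments of the join give a homotopy $\rho a \simeq \rho' b$, which is equivariant if $a,b$ are. Taking $b$ constant, and then $a \in \{\id,\rho\}$, $b = \id$, we find that
\begin{equation}
\label{idem}
\rho \ \text{is null-homotopic} \ \ , \ \ \rho^2 \ \text{is equivariantly homotopic to} \ \rho \ .
\end{equation}
The mapping telescope of $\rho$ is then contractible, but it is not compact. The construction below is an equivariant counterpart of Ferry's theorem that a finitely dominated space has the homotopy type of a compactum (\cite{Fer}). It combines the mapping torus argument of Mather (\cite{Mat}) with the spiral used in the examples of Kinoshita and Knill (\cite{Kin,Kni}).

\begin{prop}
\label{spiral}
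Let $G$ be a compact group, $X$ a compact free $G$-space, and $\rho : X \to X$ an equivariant map satisfying (\ref{idem}). Then $G$ acts freely on a contractible compact space $Z$, which is metrizable if $X$ is.
\end{prop}

\begin{proof}
Let $L := \{0,1,2,\ldots\} \cup \{\infty\}$ be the one-point compactification, with $\infty + 1 = \infty$, and $I := [0,1]$. We define
\[
\begin{array}{lll}
\Sigma := (L \times I)/\sim \ , && (n,1) \sim (n+1,0) \ , \\
W_+ := (L \times X \times I)/\sim \ , && (n,x,1) \sim (n+1,\rho x,0) \ , \\
W_- := (L \times X \times I)/\sim \ , && (n+1,x,0) \sim (n,\rho x,1) \ .
\end{array}
\]
Each of these is obtained by attaching a compact cylinder to a compact space along its ends, and so is compact Hausdorff. $\Sigma$ is a ray spiralling to a circle. There are invariant projections $\pi_\pm : W_\pm \to \Sigma$ whose fibres are copies of $X$; thus $G$ acts freely on $W_\pm$. We write $X_0 := \{0\} \times X \times \{0\}$ for the free end of $W_-$, which is collared.

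As a first step, we prove that
\begin{equation}
\label{equiv}
\pi_+ : W_+ \to \Sigma \ \ , \ \ \overline\pi_- : W_-/X_0 \to \Sigma
\end{equation}
are homotopy equivalences, disregarding the action. Homotopic attaching maps give homotopy equivalent spaces. The standard equivalence runs along each segment of the cylinder and then along the track of the homotopy. For a homotopy of $\rho$, these tracks lie in the fibres over $\Sigma$, so the equivalence commutes with the projection up to a reparametrization of $I$, hence up to homotopy. We may therefore assume in this step that $\rho$ is constant, with value $x_0$. Then $j(n,t) := (n,x_0,t)$ is a section of each of the maps $\pi$ in (\ref{equiv}). On $W_+$, let $\theta_u$ be the semiflow that increases $t$ at unit speed. On $W_-/X_0$, let it be the semiflow that decreases $t$ at unit speed and stops at the point $X_0$. In both cases $\theta_1$ takes values in $j(\Sigma)$, so that $\id \simeq \theta_1 = j\pi\theta_1 \simeq j\pi$, as required.

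We return to the given $\rho$, and choose equivariant homotopies $h_t , k_t$ with $h_0 = \rho^3$, $k_0 = \rho^2$ and $h_1 = k_1 = \rho$. We define equivariant maps $h : W_- \to W_+$ and $r : W_- \to X$ by
\[
h(n,x,t) := (n,h_t x,t) \ \ , \ \
r(n,x,t) :=
\left\{
\begin{array}{ll}
x & n = 0 \ , \\
\rho x & n = 1 \ , \\
k_t x & 2 \leq n \leq \infty \ .
\end{array}
\right.
\]
They respect the identifications, because $h_0 = \rho h_1 \rho$ and $k_0 = k_1 \rho = \rho^2$. Note that $\pi_+ h = \pi_-$, and that $r$ is the identity on $X_0$. Let
\[
Z := \Cyl(r,h) \ .
\]
This is a compact free $G$-space, metrizable if $X$ is. Let $i : W_- \to W_- \cup CX_0$ be the inclusion into the space obtained by attaching a cone on $X_0$. By (\ref{equiv}), $\pi_-$ is the composition of $i$ with a homotopy equivalence. Since $i$ is a cofibration, we find
\[
Z \ \simeq \ \Cyl(r,\pi_-) \ \simeq \ \Cyl(r,i) \ \simeq \ X \cup_r (W_- \cup CX_0) \ = \ CX \ .
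\]
Hence $Z$ is contractible.
\end{proof}

By Lemma \ref{join} and Prop.\ref{spiral}, we obtain:

\begin{thm}
\label{thm_prof}
Every profinite group $G$ of finite cohomological dimension acts freely on a contractible compact space, which is metrizable if $G$ is.
\end{thm}

\begin{rem}
\label{products}
The class of compact groups acting freely on a contractible compact space is closed under arbitrary products and passage to closed subgroups.
\end{rem}

\begin{rem}
The spectral bimodules of these actions are not free, a possibility also allowed in \cite{Vas}. In fact, let $G$ act freely on a contractible compact space $Z$, and suppose that the line bundle associated with a character $\chi$ is trivial. Then there is a $\chi$-equivariant map $Z \to \bT$, which we write as $e^{if}$. As $Z$ is connected, $f(zg)-f(z)$ does not depend on $z$, and defines a continuous homomorphism $G \to \bR$. It vanishes by compactness, so $\chi = 1$.
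\end{rem}

\section{Actions of Finite Quantum Groups.}
\label{fin}

In this section $H \neq \bC$ is finite dimensional, and $\eps$ is its only character. We denote by $q \in H$ the central projection with $qH = \ker \eps$. The hypothesis will enter through the following fact: {\em every irreducible representation of $(qH)^{\otimes m}$ has dimension at least $2^m$}.

\subsection{The algebra of the infinite join.}

We use a quantum version of the simplicial universal space of a group (\cite{Seg}), with a particular metric. For $m \geq 0$, let $[m] := \{0,\ldots,m\}$ and $E^m := H^{\otimes(m+1)}$. On $E^m$ we consider the action $\id^{\otimes m} \otimes \Delta$, with fixed-point algebra $H^{\otimes m} \otimes 1$. Let $\Delta^{(j)} : H \to H^{\otimes j}$ be the iterated coproduct, with $\Delta^{(0)} = \eps$, $\Delta^{(1)} = \id$. For a nondecreasing map $f : [k] \to [m]$, we put $f(k+1) := m+1$ and define $f_\sharp : E^k \to E^m$ by
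\[
f_\sharp (x_0 \otimes \cdots \otimes x_k) :=
1^{\otimes f(0)} \otimes \bigotimes_{j=0}^k \Delta^{(f(j+1)-f(j))}(x_j) \ .
\]
The $f_\sharp$ are equivariant morphisms, and $(fg)_\sharp = f_\sharp g_\sharp$. All the maps between the sets $[m]$ will be nondecreasing.

Let $\mM_m$ be the set of finite positive measures on the family of nonempty subsets of $[m]$, whose support is totally ordered by inclusion (a {\em chain}). We write $|\cdot|$ for the $\ell^1$-norm, $e_S$ for the unit mass at $S$, and
\[
\Omega_m := \{ \mu \in \mM_m : |\mu| = 1 \} \ .
\]
Thus $\Omega_m$ is the barycentric subdivision of the $m$-simplex. The formula $f_* e_S := e_{f(S)}$ defines maps $f_* : \mM_k \to \mM_m$.

\begin{defn}
$\mA$ is the set of sequences $a = (a_m)$ of maps $a_m : \Omega_m \to E^m$ which are uniformly bounded, have a common modulus of continuity with respect to $|\cdot|$, and satisfy
\begin{equation}
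\label{nat}
a_m(f_*\mu) = f_\sharp (a_k(\mu)) \ \ , \ \ f : [k] \to [m] \ , \ \mu \in \Omega_k \ .
\end{equation}
\end{defn}

With the supremum norm, $\mA$ is a unital \sC algebra. Since $\dim H < \infty$, the actions on the fibres $E^m$ define an action $\delta : \mA \to \mA \otimes H$.

\begin{lem}
\label{contr}
$\mA$ is contractible.
\end{lem}

\begin{proof}
For $\mu \in \mM_m$ and $s \in [0,1]$, let $\mu^s \leq \mu$ be the portion of $\mu$ of mass $\min(s,|\mu|)$ taken from the largest sets first:
\[
\mu^s(S) := \min (s, \mu\{S' : S' \supseteq S\}) - \min (s, \mu\{S' : S' \supsetneq S\}) \ .
\]
Suppose that we add a mass $\eta$ at a set $S$, the support remaining a chain. Then $\mu^s(S)$ increases by at most $\eta$, no other value of $\mu^s$ increases, and $|\mu^s|$ does not decrease. So $\mu^s$ changes by at most $2\eta$. Passing through the minimum $\mu \wedge \nu$, we conclude that $|\mu^s - \nu^s| \leq 2|\mu-\nu|$ for all $\mu,\nu \in \mM_m$.

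Let $\mu^+ \in \mM_{m+1}$ be the image of $\mu$ under $S \mapsto S \cup \{m+1\}$. We define $\kappa_s : \Omega_m \to \Omega_{m+1}$ by
\[
\kappa_s \mu :=
\left\{
\begin{array}{ll}
\mu - \mu^s + (\mu^s)^+ & 0 \leq s \leq 1 \ , \\
(2-s)\mu^+ + (s-1) e_{\{m+1\}} & 1 \leq s \leq 2 \ .
\end{array}
\right.
\]
These measures are supported on chains, and
\begin{equation}
\label{lip}
|\kappa_s \mu - \kappa_{s'} \nu| \leq 5|\mu-\nu| + 2|s-s'| \ .
\end{equation}
Given $f : [k] \to [m]$, let $f^+ : [k+1] \to [m+1]$ be the extension with $f^+(k+1) = m+1$. Then $f^+_\sharp = f_\sharp \otimes \id$. Since $S \mapsto f(S)$ preserves inclusions, we also have $\kappa_s f_* = f^+_* \kappa_s$. It follows that
\[
\phi_s(a)_m (\mu) := (\id^{\otimes(m+1)} \otimes \eps)(a_{m+1}(\kappa_s \mu))
\]
satisfies (\ref{nat}). By (\ref{lip}), $\phi_s$ is an endomorphism of $\mA$ and $s \mapsto \phi_s(a)$ is norm continuous. Applying (\ref{nat}) to the inclusion $[m] \to [m+1]$, we find $\phi_0 = \id$. Applying it to the map $[0] \to [m+1]$ with value $m+1$, we find $\phi_2(a) = \eps(a_0)1$.
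\end{proof}

\subsection{An estimate for Gaussian matrices.}

To prove that $\delta$ is free we will add up many Gaussian matrices of growing size, and we need the sum to remain close to a multiple of an isometry. For free Brownian motion, estimates of this kind are due to Biane and Speicher (\cite{BS}). In finite dimension we use a barrier function, in the manner of Batson, Spielman and Srivastava (\cite{BSS}).

Let $V$ be a selfadjoint element of a finite dimensional \sC algebra, $t \in [0,1]$, and $r := (1+t)/4$. If $\|V\| < r$ we define
\[
\Phi_t(V) := \max_\tau \ \tau \left( (r-V)^{-4} + (r+V)^{-4} \right) \ ,
\]
where $\tau$ runs over the tracial states; otherwise we put $\Phi_t(V) := \infty$. Then $\Phi_t$ is nonincreasing in $t$, and does not increase under unital morphisms. On a direct sum it is the maximum over the summands. Moreover $\Phi_t(0) \leq 512$, and $\Phi_t(V) < \infty$ implies $\|V\| < 1/2$.

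From now on $n := 150$, and $\tr$ is the normalized trace of $\bM_N$. We denote by $\Xi$ an $nN \times N$ matrix with independent standard complex Gaussian entries, scaled to have variance $1/(nN)$.

\begin{lem}
\label{ito}
Let $B \in \bM_{nN,N}$, $T \in \bM_N$ and $t, \theta \geq 0$ satisfy $0 \leq T \leq t$, $t + \theta^2 \leq 1$ and $\Phi_t(B^*B - T) \leq 624$. Then, for $0 < \eta \leq 1$, the inequality
\[
\Phi_{t+\theta^2}\left( (B+\theta\Xi)^*(B+\theta\Xi) - T - \theta^2 \right) \leq \Phi_t(B^*B-T) + \eta
\]
fails with probability at most $\exp(-c\eta^2 \sqrt N)$, where $c := 5^{-10}/2$.
\end{lem}

\begin{proof}
Let $\Xi_u$ be the matrix Brownian motion such that $\Xi_u$ has the law of $\sqrt u \, \Xi$. For $0 \leq u \leq \theta^2$ we put
\[
B_u := B + \Xi_u \ , \quad W_u := B_u^* B_u \ , \quad V_u := W_u - T - u \ ,
\]
and $R_\pm := ((1+t+u)/4 \mp V_u)^{-1}$. We stop the process as soon as $\Phi(u) := \Phi_{t+u}(V_u)$ reaches $\Phi(0) + \eta$. Up to this time $\Phi(u) = \tr R_+^4 + \tr R_-^4 \leq 5^4$. Hence, for $R = R_\pm$,
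\begin{equation}
\label{bounds}
R > 0 \ , \quad \tr R \leq 5 \ , \quad \|R\| \leq 5N^{1/4} \ , \quad \|W_u\| \leq 3/2 \ .
\end{equation}
Since $d\Xi_u^* \, d\Xi_u = du$, we have $dV = B_u^* \, d\Xi_u + d\Xi_u^* \, B_u$. For $M \in \bM_N$, this gives
\[
dV \, M \, dV = n^{-1} \left( \tr(M) W_u + \tr(MW_u) \right) du \ .
\]
It\^o's formula reads
\[
d \tr R_\pm^4 = \pm 4 \tr (R_\pm^5 \, dV) - \tr R_\pm^5 \, du + 2 \sum_{i=1}^5 \tr ( R_\pm^i \, dV \, R_\pm^{6-i} \, dV ) \ .
\]
By H\"older's inequality, $\tr R^i \tr R^{6-i} \leq \tr R \tr R^5$ for $1 \leq i \leq 5$. So, by (\ref{bounds}), the last term is at most
\[
2 \cdot 5 \cdot \frac 3n \, \tr R_\pm \tr R_\pm^5 \, du \ \leq \ \frac{150}{n} \tr R_\pm^5 \, du \ = \ \tr R_\pm^5 \, du \ .
\]
Therefore $\Phi(u) - \Phi(0)$ is bounded above by the martingale $\xi_u := \int_0^u \tr(P \, dV)$, where $P := 4(R_+^5 - R_-^5)$. Its quadratic variation has derivative
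\[
\frac{2}{nN^2} \tr(P^2 W_u) \ \leq \ \frac{48}{nN^2} \tr (R_+^{10} + R_-^{10}) \ \leq \ \frac{48}{nN^2} \, (5N^{1/4})^6 \, 5^4 \ \leq \ \frac{5^{10}}{\sqrt N} \ .
\]
A continuous martingale starting at zero, with quadratic variation at most $v$, reaches $\eta$ with probability at most $\exp(-\eta^2/2v)$. As $\theta^2 \leq 1$, the lemma follows.
\end{proof}

\begin{lem}
\label{net}
There is an absolute constant $m_0 \geq 1$ with the following property. Let $m > m_0$, $N \geq 2^m$ and $b \leq 600$. Let $\Lambda$ be a set of quadruples $(B,T,t,\theta)$ as in Lemma \ref{ito}, each satisfying $\Phi_t(B^*B-T) \leq b$. Suppose that $\Lambda$ is contained in the union of $(m+1)!$ real vector spaces of dimension at most $(m+2)^4$. Then there is $\gamma \in \bM_{nN,N}$ such that, for every element of $\Lambda$,
\[
\Phi_{t+\theta^2}\left( (B+\theta\gamma)^*(B+\theta\gamma) - T - \theta^2 \right) \leq b + 2m^{-2} \ .
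\]
\end{lem}

\begin{proof}
We norm quadruples by the maximum of the operator norms of their entries. Since $\|B\|^2 \leq 3/2$, the set $\Lambda$ lies in the ball of radius $2$. By comparison of volumes, it has an $N^{-2}$-dense subset with at most $(m+1)! \, (5N^2)^{(m+2)^4}$ elements. We add to this subset the quadruple $(0,0,0,1)$, and apply Lemma \ref{ito} to each element, with $\eta := m^{-2}$. Since $m \leq \log_2 N$, the logarithm of the number of elements is $O((\log N)^5)$, while $c\eta^2\sqrt N \geq c \sqrt N (\log_2 N)^{-4}$. If $m_0$ is large, some value $\gamma$ of $\Xi$ thus satisfies all the inequalities. The one for $(0,0,0,1)$ gives $\|\gamma\| \leq 2$.

At a point of the dense subset the barrier is at most $b + m^{-2} \leq 5^4$. Hence the eigenvalues of its argument are at distance at least $N^{-1/4}/5$ from $\pm r$. When the quadruple moves by $N^{-2}$, these eigenvalues and $r$ move by $O(N^{-2})$, so the barrier changes by $O(N^{5/4}N^{-2})$. All the implied constants are absolute, and the change is less than $m^{-2}$ if $m_0$ is large.
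\end{proof}

\subsection{Generators of the spectral bimodule.}

We consider the invariant central projections $Q_m := q^{\otimes m} \otimes 1 \in E^m$, with $Q_0 = 1$. If $\sigma : [m] \to [k]$ is surjective, then $\sigma_\sharp$ applies $\eps$ to the factors of index $j < m$ with $\sigma(j) = \sigma(j+1)$. Since $H = \bC \oplus qH$, there is an equivariant isomorphism
\begin{equation}
\label{dec}
E^m \simeq \bigoplus_{k=0}^m \ \bigoplus_{\sigma : [m] \twoheadrightarrow [k]} Q_k E^k \ \ , \ \ y \mapsto (Q_k \sigma_\sharp y)_\sigma \ .
\end{equation}
Let $x$ be a matrix over $Q_kE^k$. We denote by $x_{[m]}$ the matrix over $E^m$ whose $\sigma$-component is $x$ if $\sigma$ has target $[k]$, and zero otherwise. For a nonempty $S \subseteq [m]$, let $\iota_S : [|S|-1] \to [m]$ be the injection with image $S$. We define
\[
x_S := (\iota_S)_\sharp \, x_{[|S|-1]} \ \ , \ \ x(\mu) := \sum_S \mu(S) \, x_S \ \ , \ \ \mu \in \mM_m \ .
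\]
By construction $\sigma_\sharp x_{[m]} = x_{[l]}$ for every surjection $\sigma : [m] \to [l]$. Writing $f \iota_S$ as a surjection followed by $\iota_{f(S)}$, we obtain
\begin{equation}
\label{rules}
f_\sharp x_S = x_{f(S)} \ \ ; \ \ x_S = 0 \ \text{ if } |S| \leq k \ \ ; \ \
Q_m x_{[m]} = \left\{ \begin{array}{ll} x & m = k \ , \\ 0 & m \neq k \ . \end{array} \right.
\end{equation}
In particular $f_\sharp (x(\mu)) = x(f_*\mu)$. For $x = Q_k$ we write $z^k_S$ and $Z_k(\mu)$ instead of $x_S$ and $x(\mu)$. For fixed $S$, the $z^k_S$ are orthogonal invariant projections with sum $1$, so that $\sum_k Z_k(\mu) = |\mu|$.

We now fix a unitary representation $U \in \bM_d(H)$ whose coefficients span $H$. Let $U_m \in \bM_d(E^m)$ be its copy in the last factor, and $v_k := Q_kU_k$. A matrix $y$ over $E^m$ is a $U$-multiplet if and only if $yU_m^*$ has entries in $H^{\otimes m} \otimes 1$. Elements of $E^m$ will be identified with scalar $d \times d$ matrices when necessary.

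\begin{lem}
\label{chain}
Let $S \subseteq S' \subseteq [m]$. Then $z^k_S$ commutes with $z^l_{S'}$, and $z^k_S z^l_{S'} = 0$ if $k > l$. Moreover, $(v_k)_S^* (v_k)_{S'} = z^k_S z^k_{S'}$.
\end{lem}

\begin{proof}
By (\ref{rules}) we may assume that $S' = [m]$. Then $z^l_{S'}$ is the central projection onto the components of (\ref{dec}) with target $[l]$. In such a component, $z_S^k$ becomes $Q_l z^k_{\sigma(S)}$, which vanishes for $k > l$. The last identity is trivial in the components with $l \neq k$. For $l = k$, both sides equal $Q_k$ if $\sigma(S) = [k]$, and both vanish otherwise.
\end{proof}

For $k > m_0$ we will choose matrices $\gamma_k \in \bM_{nd,d}((qH)^{\otimes k})$. Given these, we put $c_k := (\gamma_k \otimes 1)U_k$ and
\begin{equation}
\label{defY}
Y(\mu) := \sum_{k > m_0} c_k(\mu) \, Z_k(\mu)^{-1/2} \ \ , \ \ \mu \in \mM_m \ .
\end{equation}
Here the inverse is taken on the support of $Z_k(\mu)$, and only the terms with $k \leq m$ occur. $Y(\mu)$ is a $U$-multiplet. Since morphisms of finite dimensional algebras commute with functional calculus, $f_\sharp Y(\mu) = Y(f_*\mu)$. Also $Y(\lambda\mu) = \sqrt\lambda \, Y(\mu)$ for $\lambda \geq 0$. For $\nu \leq \mu$ in $\mM_m$, we define
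\[
D(\mu,\nu) := Y(\mu) - Y(\nu) \ \ , \ \
T(\mu,\nu) := \sum_{k > m_0} \left( Z_k(\mu)^{1/2} - Z_k(\nu)^{1/2} \right)^2 \ .
\]
The elements $Z_k(\mu)$, $Z_k(\nu)$ commute by Lemma \ref{chain}. Thus the inequality $(\sqrt\alpha - \sqrt\beta)^2 \leq \alpha - \beta$, $0 \leq \beta \leq \alpha$, shows that
\begin{equation}
\label{time}
0 \leq T(\mu,\nu) \leq |\mu-\nu| \ .
\end{equation}

\begin{prop}
\label{choice}
The matrices $\gamma_k$ can be chosen so that, for every $m$ and all $\nu \leq \mu$ in $\mM_m$ with $|\mu-\nu| \leq 1$,
\[
\| D(\mu,\nu)^* D(\mu,\nu) - T(\mu,\nu) \| < 1/2 \ .
\]
\end{prop}

\begin{proof}
We write $V(\mu,\nu) \in \bM_d(E^m)$ for the element to be estimated, and put $b_m := 512 + \sum_{m_0 < k \leq m} 2k^{-2} < 600$. We choose the $\gamma_m$ inductively, in such a way that
\begin{equation}
\label{ind}
\Phi_{|\mu-\nu|}(V(\mu,\nu)) \leq b_m \ \ , \ \ \nu \leq \mu \in \mM_m \ , \ |\mu - \nu| \leq 1 \ .
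\end{equation}
For $m \leq m_0$ we have $V = 0$, and (\ref{ind}) holds. Let $m > m_0$, and suppose that (\ref{ind}) holds for smaller indices. For a surjection $\sigma : [m] \to [k]$ with $k < m$, the $\sigma$-component of $V(\mu,\nu)$ is $Q_k V(\sigma_*\mu,\sigma_*\nu)$. It satisfies the required bound by induction, whatever $\gamma_m$ is. So we only have to consider $Q_m V(\mu,\nu)$.

We write $\mu = \mu' + \alpha e_{[m]}$, $\nu = \nu' + \beta e_{[m]}$, where $\mu',\nu'$ have no mass at $[m]$, and put
\[
t := |\mu'-\nu'| \ \ , \ \ \theta := \sqrt\alpha - \sqrt\beta \ .
\]
Then $t + \theta^2 \leq |\mu-\nu| \leq 1$. By (\ref{rules}), the terms with $k < m$ in $Q_mY(\mu)$ are the same as in $Q_mY(\mu')$, and the term with $k=m$ is $\sqrt\alpha \, c_m$. The same argument applies to $\nu$ and to $T$, so that
\begin{equation}
\label{rec}
Q_m D(\mu,\nu) = Q_m D(\mu',\nu') + \theta c_m \ \ , \ \
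Q_m T(\mu,\nu) = Q_m T(\mu',\nu') + \theta^2 Q_m \ .
\end{equation}
The support of $\mu'$ is a chain of proper subsets. Hence $\mu'$ and $\nu'$ come from $\mM_{m-1}$ by means of an injection $[m-1] \to [m]$, and by induction
\begin{equation}
\label{prev}
\Phi_t(V(\mu',\nu')) \leq b_{m-1} \ .
\end{equation}

Let $\pi$ be an irreducible representation of $\bM_d((qH)^{\otimes m})$, of dimension $N \geq 2^m$. The matrices $Q_m D(\mu',\nu') U_m^*$ and $Q_m T(\mu',\nu')$ have entries in $(qH)^{\otimes m} \otimes 1$, and the second one commutes with $U_m$. We denote their images under $\pi$ by $B \in \bM_{nN,N}$ and $T \in \bM_N$. Let $\Lambda$ be the set of all the quadruples $(B,T,t,\theta)$ obtained in this way. By (\ref{time}) and (\ref{prev}), they satisfy the inequalities of Lemma \ref{net} with $b = b_{m-1}$.

We verify the hypothesis on dimension. The support of $\mu'$ is contained in one of the $(m+1)!$ maximal chains, each of which has $m+1$ elements. Fix such a chain, and let $\mD_k$ be the real unital algebra generated by the $z^k_S$, with $S$ in the chain. By Lemma \ref{chain}, all these projections commute as $k$ and $S$ vary. A character of the algebra they generate selects for each $S$ one index $k(S)$, and $k(S)$ is nondecreasing along the chain. So the set of those $S$ with $k(S) = k$ is an interval, possibly empty, and $\dim \mD_k \leq (m+2)^2$. Now $D(\mu',\nu')$ lies in the span of the spaces $(c_k)_S \, \mD_k$, and $T(\mu',\nu')$ in the span of the $\mD_k$, with $k < m$. Thus the quadruples associated with the chain span a space of dimension at most
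\[
(m+1)^2(m+2)^2 + (m+1)(m+2)^2 + 2 \ \leq \ (m+2)^4 \ .
\]

We define $\pi(\gamma_m)$ to be the matrix $\gamma$ given by Lemma \ref{net}. Doing so for each class of irreducible representations determines $\gamma_m$. By (\ref{rec}), the image under $\pi$ of $U_m Q_m V(\mu,\nu) U_m^*$ is
\[
(B+\theta\gamma)^*(B+\theta\gamma) - T - \theta^2 \ .
\]
Hence $\Phi_{t+\theta^2}(Q_mV(\mu,\nu)) \leq b_m$. Since $\Phi$ is nonincreasing in its parameter, (\ref{ind}) follows.
\end{proof}

\begin{thm}
\label{thm_fin}
Let $H$ be a finite quantum group whose only character is the counit. Then $H$ acts freely on a contractible, separable, residually finite dimensional \sC algebra.
\end{thm}

\begin{proof}
The case $H = \bC$ is trivial. Otherwise we choose the $\gamma_k$ as in Prop.\ref{choice}. By (\ref{time}), $\|D(\mu,\nu)\|^2 \leq 3/2$ when $\nu \leq \mu$ and $|\mu-\nu| = 1$. By homogeneity,
\[
\|Y(\mu)-Y(\nu)\|^2 \leq \tfrac 32 \, |\mu-\nu| \ \ , \ \ \nu \leq \mu \ .
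\]
Taking $\nu = 0$ shows that $Y$ is uniformly bounded on the $\Omega_m$. For arbitrary $\mu,\nu \in \Omega_m$ we pass through $\mu \wedge \nu$, and find $\|Y(\mu)-Y(\nu)\|^2 \leq 3|\mu-\nu|$. Thus $Y$ is a $U$-multiplet with entries in $\mA$. The same is true for the fields $\mu \mapsto v_k(\mu)$, which are bounded by $1$ and have Lipschitz constant at most $1$.

Let $\Psi$ be the $U$-multiplet obtained by stacking $Y$ and the fields $\sqrt{m_0+1} \, v_k(\cdot)$, $0 \leq k \leq m_0$. For $\mu \in \Omega_m$, put $J := \sum_{k \leq m_0} Z_k(\mu)$. Then $T(\mu,0) = 1-J$, and Prop.\ref{choice} gives $Y(\mu)^*Y(\mu) \geq \frac12 - J$. By Lemma \ref{chain}, the $Z_k(\mu)$ commute and $v_k(\mu)^*v_k(\mu) = Z_k(\mu)^2$. Hence
\[
\Psi(\mu)^*\Psi(\mu) \ \geq \ (m_0+1) \sum_{k \leq m_0} Z_k(\mu)^2 + \tfrac12 - J \ \geq \ J^2 - J + \tfrac12 \ \geq \ \tfrac14 \ .
\]

Finally, let $\mA_0 \subseteq \mA$ be the smallest unital \sC subalgebra which contains the entries of $\Psi$ and is stable under the maps $(\id \otimes \omega)\delta$, $\omega \in H^*$, and under the endomorphisms $\phi_s$ of Lemma \ref{contr}. By continuity it suffices to use countably many of these maps, so $\mA_0$ is separable. It is contractible, and the evaluations with values in the algebras $E^m$ separate its points. The action on $\mA_0$ is free by Lemma \ref{free}.
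\end{proof}

\section{The Chern class is the only obstruction.}
\label{main}

\subsection{The main result.}

We can now put together Prop.\ref{chern}, Thm.\ref{thm_prof} and Thm.\ref{thm_fin}.

\begin{thm}
\label{thm_main}
Let $H$ be a finite quantum group, or $H = C(G)$, where $G$ is a compact abelian group or a profinite group having an open subgroup of finite cohomological dimension. Then the following are equivalent:
\begin{enumerate}
\item $H$ does not have the Borsuk-Ulam property;
\item $H$ acts freely on a contractible \sC algebra;
\item the group $\Ch(H)$ is torsion-free and totally disconnected.
\end{enumerate}
For $H = C(G)$, the algebra in 2 may be chosen commutative. In particular, the conjecture of Baum, D\c{a}browski and Hajac is false for $C(\bZ_p)$, and for $C^*(\Gamma)$ whenever $\Gamma$ is a nontrivial finite perfect group.
\end{thm}

\begin{proof}
Lemma \ref{null} shows that 2 implies 1, and Prop.\ref{chern} that 1 implies 3. Suppose that 3 holds. If $H$ is finite dimensional, then $\Ch(H)$ is finite, hence trivial, and Thm.\ref{thm_fin} applies. If $H = C(G)$, then $\Ch(H) = G$. When $G$ is profinite with an open subgroup of finite cohomological dimension, $G$ itself has finite cohomological dimension by Serre's theorem, and Thm.\ref{thm_prof} applies. When $G$ is abelian, its dual is a divisible torsion group, so $G$ is a product of copies of the groups $\bZ_p$. We conclude by Thm.\ref{thm_prof} and Rem.\ref{products}.
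\end{proof}

\begin{cor}
Let $\Gamma$ be a discrete group generated by finite perfect subgroups. Then the full group \sC algebra $C^*(\Gamma)$ acts freely on a contractible \sC algebra.
\end{cor}

\begin{proof}
For each of the generating subgroups $\Gamma_i$, let $\mA_i$ be a contractible algebra with a free action of $C^*(\Gamma_i)$. The full unital free product $\mA$ of the $\mA_i$ is contractible, by the free product of the homotopies. The actions combine to an action $\delta$ of $C^*(\Gamma)$, since $\mA$ is densely spanned by the spaces $\mA_g := \{a : \delta(a) = a \otimes g\}$. The set of those $g$ for which $\mA_g$ generates $\mA$ as a left ideal contains every $\Gamma_i$, by freeness. It is closed under products: if $\sum_j a_jx_j = \sum_l b_ly_l = 1$ with $x_j \in \mA_g$, $y_l \in \mA_h$, then $\sum_{j,l} b_la_j \, x_jy_l = 1$. So it is all of $\Gamma$. Thus $1 \otimes g$ lies in the span of $(\mA \otimes 1)\delta(\mA)$ for every $g$, and the action is free.
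\end{proof}

\begin{ex}
The corollary applies to $A_5 * A_5$, and to every simple group containing $A_5$, such as Thompson's group $V$. The theorem applies to compact $p$-adic Lie groups, which have open subgroups of finite cohomological dimension (\cite{Laz}). Such a group acts freely on a contractible compact metric space if and only if it is torsion-free.
\end{ex}

\subsection{Final Remarks.}

Two different mechanisms bound the number of generators in (\ref{frame}). For a profinite group of finite cohomological dimension, the obstructions disappear when one passes to a smaller open subgroup. For a finite quantum group without nontrivial characters, the matrix blocks which appear at the $m$-th stage of the join have size exponential in $m$, whereas the number of parameters to be controlled is polynomial in $m$.

We do not know whether the conditions of Thm.\ref{thm_main} are equivalent for every compact quantum group with bounded counit. Among compact groups, only torsion-free profinite groups of infinite cohomological dimension are left undecided, and Rem.\ref{products} covers some of them. Among duals of discrete groups, our argument does not reach the torsion-free perfect groups.

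Finally, the spaces constructed in Section \ref{prof} are infinite dimensional. They show that the Borsuk-Ulam conjecture cannot serve as a route to the weak Hilbert-Smith conjecture, but they do not contradict the latter. It would be interesting to know whether $\bZ_p$ acts freely on a contractible compact metric space of finite dimension.

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D.A. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012).

\bibitem{BDH} P.F. Baum, L. D\c{a}browski, P.M. Hajac, Noncommutative Borsuk-Ulam-type conjectures, Banach Center Publ. 106 (2015).

\bibitem{BDCH} P.F. Baum, K. De Commer, P.M. Hajac, Free actions of compact quantum groups on unital C*-algebras, Doc. Math. 22 (2017).

\bibitem{BS} P. Biane, R. Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, Probab. Theory Related Fields 112 (1998).

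\bibitem{CDT} A. Chirvasitu, L. D\c{a}browski, M. Tobolski, The weak Hilbert-Smith conjecture from a Borsuk-Ulam-type conjecture, preprint.

\bibitem{CP18} A. Chirvasitu, B. Passer, Compact group actions on topological and noncommutative joins, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{CP19} A. Chirvasitu, B. Passer, Invariants in noncommutative dynamics, J. Funct. Anal. 277 (2019).

\bibitem{CF} P.E. Conner, E.E. Floyd, On the construction of periodic maps without fixed points, Proc. Amer. Math. Soc. 10 (1959).

\bibitem{DHN} L. D\c{a}browski, P.M. Hajac, S. Neshveyev, Noncommutative Borsuk-Ulam-type conjectures revisited, J. Noncommut. Geom. 14 (2020).

\bibitem{tD87} T. tom Dieck, Transformation Groups, de Gruyter, 1987.

\bibitem{tD08} T. tom Dieck, Algebraic Topology, European Mathematical Society, 2008.

\bibitem{DR} S. Doplicher, J.E. Roberts, Endomorphisms of C*-algebras, cross products and duality for compact groups, Ann. of Math. 130 (1989).

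\bibitem{Fer} S. Ferry, Homotopy, simple homotopy and compacta, Topology 19 (1980).

\bibitem{HM} K.H. Hofmann, S.A. Morris, The Structure of Compact Groups, de Gruyter, 1998.

\bibitem{Kin} S. Kinoshita, On some contractible continua without fixed point property, Fund. Math. 40 (1953).

\bibitem{Kni} R.J. Knill, Cones, products and fixed points, Fund. Math. 60 (1967).

\bibitem{Laz} M. Lazard, Groupes analytiques $p$-adiques, Publ. Math. IH\'ES 26 (1965).

\bibitem{Mat} M. Mather, Counting homotopy types of manifolds, Topology 4 (1965).

\bibitem{Pas} B. Passer, Free actions on C*-algebra suspensions and joins by finite cyclic groups, Indiana Univ. Math. J. 67 (2018).

\bibitem{RY} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, third edition, Springer, 1999.

\bibitem{Seg} G. Segal, Classifying spaces and spectral sequences, Publ. Math. IH\'ES 34 (1968).

\bibitem{Ser65} J.-P. Serre, Sur la dimension cohomologique des groupes profinis, Topology 3 (1965).

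\bibitem{Ser} J.-P. Serre, Galois Cohomology, Springer, 1997.

\bibitem{Vas} E. Vasselli, Crossed products by endomorphisms, vector bundles and group duality, II, arXiv preprint, December 2004.

\bibitem{Vol} A.Yu. Volovikov, Coincidence points of maps of $\bZ_p^n$-spaces, Izv. Math. 69 (2005).

\end{thebibliography}

\end{document}
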